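# The exact range of the spinor representation of thick morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khudaverdian and Voronov proved that quantum thick morphisms with quadratic actions compose classically, up to one Berezinian, and deduced a spinor representation. We extend their formula to a category of nonlinear morphisms of superspaces and prove that, for ordinary spaces, the extension is maximal. We then determine all Lie algebras of polynomial Hamiltonians on $\mathbb R^{2n}$ that contain the Heisenberg algebra and have a spinor representation. This solves the Groenewold–van Hove problem, which Gotay solved for $n=1$ and posed for $n>1$. For superspaces we give a necessary and sufficient condition with only two obstructions.

## 1. Background and results

Put $h=\hbar/i$ and $\{p,x\}=1$.

### 1.1 Known results

Let $S(x,q)$ and $T(y,r)$ be actions of thick morphisms $V_1\to V_2\to V_3$, and put $F=S+T-yq$. The critical points of $F$ in $(y,q)$ are given by
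$$y^i=(-1)^{\tilde\imath}\,\partial S/\partial q_i,\qquad q_i=\partial T/\partial y^i .$$
Write $S_{qx},S_{qq},T_{yy}$ for the Jacobian matrices of the right-hand sides. We compose at critical points where $1-T_{yy}S_{qq}$ is invertible.

The classical composite $T\circ S$ is the critical value of $F$. The quantum composite is defined by the stationary phase expansion of $e^{(T\circ_hS)/h}=\int e^{F/h}\,\bar D(y,q)$, with normalized Liouville measure.

The main theorem of Khudaverdian and Voronov [KV, Theorem 7] states that, for **quadratic** $S$ and $T$,
$$T\circ_hS=T\circ S-\tfrac h2\ln B,\qquad B=\operatorname{Ber}(1-T_{yy}S_{qq}).\tag{1}$$
It gives a projective spinor representation of linear canonical relations, parallel to that of Berezin and Neretin [N]. For other actions we read (1) with $B$ evaluated at the critical point.

In general there are corrections of all orders in $h$; see Voronov [V] and Cattaneo–Dherin–Weinstein [CDW]. Swerdlow [Sw] expressed them as sums over graphs. Exactness of individual integrals was studied by Zhao [Z] and Kontsevich–Odesskii [KO]. These works do not determine the classes closed under composition on which (1) holds.

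Infinitesimally, extending the spinor representation is the Groenewold–van Hove problem. The full Poisson algebra cannot be quantized [Gr]. Gotay [G] found the maximal quantizable polynomial algebras on $\mathbb R^2$, up to isomorphism. They are the quadratic polynomials and the polynomials affine in $p$. He gave a further example on $\mathbb R^4$ and left the classification for $n>1$ open. I know of no later solution.

### 1.2 The extended composition law

A *weighted superspace* has coordinates $x^a$ with weights $w_a\in\{0,1,2\}$. The conjugate momenta have weights $2-w_a$. A smooth or formal function has *weight $\le d$* if all its partial derivatives of total weight $>d$ vanish. In particular, a function of negative weight is zero.

Call a function *weight-quadratic* if it has weight $\le2$. Write $x=(x',u,x'')$ with weights $0,1,2$, and $q=(q',v,q'')$ with weights $2,1,0$. The weight-quadratic actions are
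$$S=\varphi(x',q'')\,q'+x''\,\psi(x',q'')+s(x',q'';u,v),$$
where $s$ has degree $\le2$ in $(u,v)$ and the dependence on $(x',q'')$ is arbitrary. The case in which all weights equal $1$ is that of [KV].

**Theorem 1.** Let $S,T$ be composable weight-quadratic actions between weighted superspaces of any dimensions.

(a) The action $T\circ S$ is weight-quadratic, $B$ has weight $0$, and (1) holds exactly.

(b) When $S_{qx}$ is invertible, let $\rho(S)$ be the quantum thick morphism with action $S+\frac h2\ln\operatorname{Ber}S_{qx}$. For such morphisms, $\rho(T)\circ\rho(S)=\pm\rho(T\circ S)$, the sign coming from the choice of square roots.

(c) For purely even spaces the category is maximal. If one adjoins any action in $\mathbb C[[y,r]]$ that is not weight-quadratic, then (1) fails for some pair in the category generated. Here the weight-quadratic actions may depend on formal parameters.

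### 1.3 The converse and the classification

Let $\mathcal P$ be the Poisson algebra of polynomials on a real or complex symplectic superspace $W$. Call a Lie subalgebra $\mathfrak g\subset\mathcal P$ *admissible* if it contains the affine functions $\mathcal P_{\le1}$. It is then stable under all partial derivatives.

Let $P^k$ be the $k$-th power of the Poisson bidifferential operator. On Weyl symbols, the commutator divided by $h$ is the Moyal bracket
$$\{f,g\}_h=\sum_{k\text{ odd}}\frac{(h/2)^{k-1}}{k!}P^k(f,g).$$

A *spinor representation* of $\mathfrak g$ is an even linear map $Q:\mathfrak g\to\mathcal P_{\mathbb C}[[h]]$ such that:

- $Qf\equiv f\pmod h$, and $Qf=f$ for affine $f$;
- $\{Qf,Qg\}_h-Q\{f,g\}$ is a constant, which vanishes when $f$ is affine.

The last requirement is the intertwining relation of [KV]. For $\mathfrak g=\mathcal P_{\le2}$, such a representation is given by [KV, Corollary 1]. We call $Q$ *strict* if all the constants vanish.

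For $W=T^*V$, the *formal group* of $\mathfrak g$ consists of the thick diffeomorphisms $\exp f$, where $f$ is a combination of elements of $\mathfrak g$ with nilpotent coefficients. By [KV, Theorem 2], the action of $\exp f$ is the time-one solution of
$$\partial_tS=f(\partial_qS,q),\qquad S|_{t=0}=xq.\tag{2}$$

**Theorem 2.** Let $V$ be purely even. Let $\mathfrak g$ be an admissible algebra on $T^*V$ containing the dilation Hamiltonian $E=x^ap_a$. The following are equivalent.

(a) Formula (1) holds for all pairs in the formal group of $\mathfrak g$.

(b) $\mathfrak g$ has a spinor representation.

(c) For some linear coordinates and weights on $V$, every element of $\mathfrak g$ is weight-quadratic.

Without dilations, one more phenomenon appears. Take linear Darboux coordinates $b_1,\dots,b_k,u_1,\dots,u_{n-k}$, with momenta $\beta_i,v_j$, and a cubic form $C(u)$. Define
$$\mathfrak m_{k,C}=\Big\{\sum_i a_i(b)\beta_i+s\big(b;\,u,\,v-\nabla C(u)\big)\Big\},$$
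where $a_i$ and $s$ are polynomials and $s(b;\cdot,\cdot)$ has degree $\le2$.

**Theorem 3.** For an admissible algebra $\mathfrak g$ on $\mathbb R^{2n}$ or $\mathbb C^{2n}$, the following are equivalent.

(a) $\mathfrak g$ has a spinor representation.

(b) Weyl quantization is a Lie algebra homomorphism on $\mathfrak g$.

(c) $\mathfrak g\subset\mathfrak m_{k,C}$ for some $k$, $C$ and linear Darboux coordinates.

Over $\mathbb R$ they are also equivalent to:

(d) $\mathfrak g$ has a quantization in Gotay's sense, recalled in §6.

Every $\mathfrak m_{k,C}$ is maximal with these properties. These algebras form exactly $n+1$ classes under polynomial canonical transformations. Their strict spinor representations, and their Gotay quantizations up to unitary equivalence and restriction, are given by the Weyl symbols
$$f\longmapsto f+c\operatorname{div}a,\tag{3}$$
where $c\in h\mathbb C[[h]]$ or $c\in\mathbb R$, respectively.

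The cubic is needed already for $n=1$. The span of $1,\ x,\ p,\ x^2,\ x(p-x^2),\ (p-x^2)^2$ is quantizable and isomorphic to $\mathcal P_{\le2}$. No linear change of coordinates puts it inside either of Gotay's two algebras.

**Theorem 4.** An admissible algebra $\mathfrak g$ on any symplectic superspace has a spinor representation if and only if the following holds for $k=3$ and $k=5$. There is an even constant-coefficient operator $D_k$, possibly of infinite order, which kills affine functions and satisfies
$$P^k(f,g)=D_k\{f,g\}-\{D_kf,g\}-\{f,D_kg\}+\text{const}\qquad(f,g\in\mathfrak g).\tag{4}$$
In that case $P^7$ vanishes on $\mathfrak g$, and one may take
$$Q=\exp\Big(\frac{h^2}{24}D_3-\frac{h^4}{2880}D_5\Big).$$
If $\mathfrak g$ is graded by polynomial degree, the condition for $k=3$ suffices.

Theorem 1(a,b) follows by power counting, an idea familiar from graded symplectic manifolds of degree two [R]. The main new content is Theorem 1(c) and Theorems 2–4. The explicit classification concerns purely even spaces, and an example in §3 shows that it does not carry over unchanged to superspaces.

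## 2. Proof of Theorem 1

Write $\tau=(y,q)$, and let $\tau_*(x,r)$ be the critical point. We use the stationary phase formula ([H, Theorem 7.7.5]; for superspaces, the appendix of [V]):
$$\int A\,e^{F/h}\,\bar D\tau=e^{(T\circ S)/h}B^{-1/2}\sum_{m\ge0}h^mA_m .\tag{5}$$
Here $A_0=A(\tau_*)$. Each $A_m$ is a linear combination of complete contractions of one derivative of $A$, some number $l$ of derivatives of $F$, and $l+m$ inverse Hessians of $F$, all evaluated at $\tau_*$.

**(a)** It suffices to work with Taylor series at each point. Translations preserve weight bounds, so we move the point and its critical point to the origin. Weight bounds are also preserved when each variable is replaced by a function of at most its weight.

Let $\tau^\mu$ have weight $w_\mu$, and let $\tau^{\bar\mu}$ be its conjugate variable. Since $F$ has weight $\le2$, the function $G^\mu=\partial F/\partial\tau^{\bar\mu}$ has weight $\le w_\mu$.

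The $(\mu,\nu)$ entry of $N=\partial G/\partial\tau$ therefore has weight $\le w_\mu-w_\nu$. So $M=N(0)$ is block triangular with respect to the weights, as is $M^{-1}$. The iteration $\tau\mapsto\tau-M^{-1}G$, started at $0$, converges formally to $\tau_*$. It shows that $\tau_*^\mu$ has weight $\le w_\mu$. Hence $T\circ S$ has weight $\le2$.

At $\tau_*$, the entries of
$$N^{-1}=\sum_{j\ge0}(1-M^{-1}N)^jM^{-1}$$
obey the same bounds as those of $N$. Thus the $(\mu,\nu)$ entry of the inverse Hessian has weight $\le w_\mu+w_\nu-2$. Each contraction therefore lowers the weight bound by $2$.

If $A$ has weight $0$, then $A_m$ has weight at most $2l-2(l+m)=-2m$. Consequently
$$A_m=0\quad\text{for all }m\ge1.\tag{6}$$
Taking $A=1$ proves (1).

The $(i,j)$ entry of $T_{yy}S_{qq}$ has weight $\le w(y^j)-w(y^i)$. This matrix is block triangular with diagonal blocks of weight $0$, so $B$ has weight $0$.

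**(b)** For the same reason, $\Delta_S=\operatorname{Ber}S_{qx}$ has weight $0$. Differentiating the critical point equations at fixed $r$ gives
$$\partial y/\partial x=(1-S_{qq}T_{yy})^{-1}S_{qx}.$$
By the chain rule, $\Delta_{T\circ S}=\Delta_T\Delta_S/B$. Now apply (5) and (6) with $A=\Delta_S^{1/2}\Delta_T^{1/2}$.

**(c)** We first prove a claim.

*Claim.* Let $U(y)$ be a power series over an integral domain containing $\mathbb C$. Suppose (1) holds for the pair $(xq+\varepsilon f(q),\,U)$ for every weight-quadratic polynomial $f(q)$. Then $U$ has weight $\le2$ in $y$.

The quantum composite $R$ satisfies $e^{R/h}=e^{\varepsilon f(h\partial)/h}e^{U/h}$. By (1), it has the form $R=R_0+hR_1$. Let $\ell_1(q)$ and $\ell_2(q)$ be linear forms of weights $\le1$ and $0$. Then $\partial_j=\ell_j(\partial)$ is an arbitrary derivative along the coordinates of weight $\ge j$.

Take $f=\ell_1^2/2$ and denote $\partial_1$ by a prime. Then $\partial_\varepsilon R=\frac12R'^2+\frac h2R''$. The orders $h^0$ and $h^1$ give
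$$R_1=\tfrac\varepsilon2U''+\varepsilon^2\big(\tfrac12U'U'''+\tfrac14U''^2\big)+O(\varepsilon^3).$$
The order $h^2$ gives $R_1'^2+R_1''=0$. Its $\varepsilon$-coefficient gives $U''''=0$. Its $\varepsilon^2$-coefficient is then $\frac54U'''^2$. Hence $U'''=0$, so $U$ has degree $\le2$ in the coordinates of positive weight.

Next take $f=\ell_1^2\ell_2^2$. The vanishing of the coefficient of $\varepsilon h^2$ in $R$ reads
$$(\partial_1^2U)(\partial_2^2U)+2(\partial_1\partial_2U)^2=0.$$
The choice $\ell_1=\ell_2$ gives $\partial_2^2U=0$, and then $\partial_1\partial_2U=0$ in general. This proves the claim.

Now suppose (1) still holds after adjoining $T(y,r)$. By the claim, $T$ has weight $\le2$ in $y$. Let $z^j$ be a coordinate of weight $\le1$ on the target of $T$, so that $r_j$ has positive weight. Apply the claim to
$$\big(zr+\varepsilon'(z^j)^2\big)\circ T=T+\varepsilon'(\partial T/\partial r_j)^2+O(\varepsilon'^2).$$
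Weights add in an integral domain, so $\partial T/\partial r_j$ has weight $\le1$ in $y$.

Let a monomial of $T$ have weight $d$ in $y$ and $e$ in $r$. We have shown that $d\le2$, and that $e\ge1$ implies $d\le1$. The composition integral is symmetric under exchanging positions with momenta and reversing arrows. So also $e\le2$, and $d\ge1$ implies $e\le1$. Thus $d+e\le2$. ∎

*Remark.* Suppose there are no positions of weight $2$, and the terms quadratic in $(u,v)$ have constant coefficients. Composition then substitutes $y'=\varphi(x')$ and performs a Gaussian integral with constant Hessian. So this class is closed under composition, and $B$ is a scalar. We obtain a projective representation of one category containing both the morphisms of [KV] and all smooth maps.

## 3. The obstructions: proof of Theorem 4

Complexify $\mathfrak g$. Constant-coefficient operators on $\mathcal P$ form the supercommutative ring $\mathbb C[[\xi]]$, where $\xi_a=\partial_a$. Under the pairing $(L,f)\mapsto(Lf)(0)$, this ring is the full dual of $\mathcal P$. Taking annihilators identifies derivative-stable subspaces of $\mathcal P$ with its ideals.

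Likewise $\mathbb C[[\xi,\eta]]$ acts on $\mathcal P\otimes\mathcal P$. Let $\mathrm m$ denote multiplication. Then
$$P^k=\mathrm m\circ\omega^k,\qquad L\circ\mathrm m=\mathrm m\circ L(\xi+\eta),$$
where $\omega=\omega(\xi,\eta)$ is the Poisson pairing. It is even and bilinear, and $\omega(\xi,\xi)=0$.

Let $J$ be the annihilator of $\mathfrak g$, and $K$ that of $\mathfrak g\otimes\mathfrak g$. By duality, $K$ is generated by $J(\xi)$ and $J(\eta)$. Moreover,
$$\Phi\in K\iff \mathrm m\,\Phi(f\otimes g)=0\ \text{ for all }f,g\in\mathfrak g.$$
Indeed, applying the right side to derivatives of $f$ and $g$ at $0$ kills every Taylor coefficient of $\Phi(f\otimes g)$.

Let $K'$ consist of those $\Phi$ for which $\mathrm m\,\Phi(f\otimes g)$ is always constant. Equivalently, $(\xi_a+\eta_a)\Phi\in K$ for all $a$. So $K'$ is an ideal. Since $\omega=\omega(\xi+\eta,\eta)$, we have $\omega K'\subset K$.

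For $\lambda\in\mathbb C[[\xi]]$, put $\delta\lambda(\xi,\eta)=\lambda(\xi+\eta)-\lambda(\xi)-\lambda(\eta)$.

**Lemma 5.** Let $\sigma(t)=ct^2+\cdots$ be a series in $t^2$ with $c\ne0$. If $\omega\,(\delta\lambda-\sigma(\omega))\in K'$ for some $\lambda$, then $\omega^7\in K$. If $\mathfrak g$ is also graded, then $\omega^5\in K$.

*Proof.* Say that an integer combination $\alpha$ of $\xi$ and $\eta$ has *level $k$* if $\omega^kJ(\alpha)\subset K$. If $\alpha$ and $\alpha'$ have level $k$, the description of the generators of $K$ gives
$$\omega^k\,\Phi(\alpha,\alpha')\in K\qquad\text{for all }\Phi\in K.\tag{7}$$

Since $\mathfrak g$ is closed under the bracket, $\omega J(\xi+\eta)\subset K$. Apply (7) to these elements. If $\omega(\alpha,\alpha')=d\omega$ with $d\ne0$, it follows that $\alpha+\alpha'$ has level $k+1$.

Now $\xi$ and $\eta$ have level $0$. Hence $\xi+\eta$ has level $1$, the combination $\gamma=2\xi+\eta$ has level $2$, and $\gamma+\eta$ has level $3$.

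By hypothesis, $\omega^2(\delta\lambda-\sigma(\omega))\in K$. Apply (7) to this element with the four pairs
$$(\xi,\eta),\quad(\gamma,\xi+\eta),\quad(\gamma,\eta),\quad(\gamma+\eta,\xi),$$
for which $d=1,1,2,-2$. For each pair we obtain
$$\omega^5\big(\delta\lambda(\alpha,\alpha')-\sigma(d\omega)\big)\in K.$$
On the other hand, identically,
$$\delta\lambda(\xi,\eta)+\delta\lambda(\gamma,\xi+\eta)=\delta\lambda(\gamma,\eta)+\delta\lambda(\gamma+\eta,\xi).$$
Therefore $\omega^5(\sigma(2\omega)-\sigma(\omega))\in K$. This element is $\omega^7$ times a unit.

If $\mathfrak g$ is graded, all multiples of $\xi$ and of $\eta$ have level $0$. Every combination then has level $1$, which saves two powers of $\omega$. ∎

*Proof of Theorem 4.* A spinor representation $Q$ commutes with derivatives, by the intertwining condition. Extend the functional $f\mapsto(Qf)(0)$ to an even functional on $\mathcal P$. This gives an operator $L\in\mathbb C[[\xi]][[h]]$. Comparing Taylor coefficients shows that $Q=L$ on $\mathfrak g$. Since $Q$ fixes affine functions, $L=e^\lambda$ with $\lambda=O(\xi^2)$.

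Put
$$\sigma_h(t)=\log\frac{\sinh(ht/2)}{ht/2}=\frac{h^2t^2}{24}-\frac{h^4t^4}{2880}+O(t^6).$$
Then
$$\{Qf,Qg\}_h-Q\{f,g\}=\mathrm m\,\omega\big(e^{\lambda(\xi)+\lambda(\eta)+\sigma_h(\omega)}-e^{\lambda(\xi+\eta)}\big)(f\otimes g).$$
The difference of exponentials is $\delta\lambda-\sigma_h(\omega)$ times a unit. So the bracket condition is equivalent to
$$\omega\,\big(\delta\lambda-\sigma_h(\omega)\big)\in K',\tag{8}$$
coefficient by coefficient in $h$. Strictness is the same condition with $K$ in place of $K'$.

The coefficients of $h^2$ and $h^4$ in (8) give (4) for $k=3$ and $k=5$.

Conversely, (4) for $k=3$ says that $\omega(\delta D_3-\omega^2)\in K'$. Lemma 5 gives $\omega^7\in K$. Together with (4) for $k=5$, this shows that $\lambda=h^2D_3/24-h^4D_5/2880$ satisfies (8). The operator $e^\lambda$ commutes with derivatives and fixes affine functions, so it is a spinor representation. In the graded case $\omega^5\in K$, and we take $D_5=0$. ∎

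**Remark 6.** The derivation of (8) also applies when $h$ is a nonzero number, $Q$ takes values in $\mathcal P_{\mathbb C}$, and the congruence modulo $h$ is dropped. Lemma 5 again gives $P^7=0$ on $\mathfrak g$.

*Example.* On $T^*\mathbb R^{0|2}$, the polynomials of degree $\le3$ form an admissible algebra, because brackets have zero Berezin integral. On it $P^3$ is constant and $P^5=0$, so Weyl quantization is a spinor representation. This algebra contains all quadratic Hamiltonians, which forces all weights to be $1$, and it also contains cubic ones. So Theorem 2 needs $V$ to be even.

## 4. Algebras on which the Moyal series terminates

In this section $W$ is purely even.

**Proposition 7.** If $\mathfrak g$ is admissible and $P^N$ vanishes on $\mathfrak g$ for some $N$, then $\mathfrak g\subset\mathfrak m_{k,C}$ in suitable linear Darboux coordinates. If moreover $W=T^*V$ and $E\in\mathfrak g$, then condition (c) of Theorem 2 holds.

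Identify quadratic forms with $\mathfrak{sp}(W)$. Let $\mathfrak k$ be the space of quadratic parts of elements of $\mathfrak g$. It is a Lie algebra, since affine parts can be subtracted.

As $\mathfrak g$ is stable under derivatives, the Hessian of each $f\in\mathfrak g$ lies in $\mathfrak k$ at every point. Thus, if $Y\subset W$ is $\mathfrak k$-invariant,
$$\partial_y\partial_{y'}f=0\qquad(y\in Y,\ y'\in Y^\perp,\ f\in\mathfrak g).\tag{9}$$

### 4.1 The irreducible complex case

Let $\mathfrak k^{(d)}$ be the space of forms of degree $d+2$ whose $d$-th derivatives all lie in $\mathfrak k$. The next lemma is a case of the classification of Cartan and Kobayashi–Nagano [KN]. We include a proof.

**Lemma 8.** If $\mathfrak k\subset\mathfrak{sp}(W)$ is irreducible over $\mathbb C$ and $\mathfrak k^{(1)}\ne0$, then $\mathfrak k=\mathfrak{sp}(W)$.

*Proof.* The space $\mathfrak L=W^*\oplus\mathfrak k\oplus\mathfrak k^{(1)}\oplus\cdots$ is a graded Lie algebra under the Poisson bracket modulo constants.

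Suppose $\dim\mathfrak L<\infty$. A nonzero graded ideal contains $W^*$, by differentiation and irreducibility. It then contains $\{W^*,\mathfrak k^{(1)}\}\ne0$, so it is not abelian. The radical and its derived series are graded, so $\mathfrak L$ is semisimple. The grading derivation is therefore inner. This gives an element of $\mathfrak k$ acting on $W^*$ as $-1$, which is impossible in $\mathfrak{sp}(W)$.

So $\dim\mathfrak L=\infty$. Let $\mathfrak k^\perp\subset\mathbb C[\xi]$ be the space of quadrics annihilating $\mathfrak k$. The degree $d+2$ part of $\mathbb C[\xi]/(\mathfrak k^\perp)$ is dual to $\mathfrak k^{(d)}$, so this quotient is infinite-dimensional. By the Nullstellensatz, the quadrics have a common zero $\ell\in W^*\setminus\{0\}$. This means that $\ell^2\in\mathfrak k$.

The orbit $O$ of $\ell$ under the connected group of $\mathfrak k$ spans $W^*$. For $\ell_1,\ell_2\in O$,
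$$\{\ell_1^2,\ell_2^2\}=4\{\ell_1,\ell_2\}\,\ell_1\ell_2\in\mathfrak k .$$
The analytic function $\{\ell_1,\ell_2\}$ is nonzero on a dense subset of $O\times O$. So all products $\ell_1\ell_2$ lie in $\mathfrak k$, and they span the quadratic forms. ∎

Call a cubic form $C$ *isotropic* if it is a polynomial in Poisson-commuting linear forms. In suitable Darboux coordinates $C=C(u)$, and $e^{\operatorname{ad}C}$ is the substitution $(u,v)\mapsto(u,v-\nabla C)$.

**Lemma 9.** Let $\mathfrak h\not\subset\mathcal P_{\le2}$ be a complex admissible algebra whose $\mathfrak k$ is irreducible, and suppose $P^N=0$ on $\mathfrak h$. Then $\mathfrak h=e^{\operatorname{ad}C}\mathcal P_{\le2}$ for an isotropic cubic $C\neq0$ canonically determined by $\mathfrak h$. Moreover, $\mathfrak h$ contains no quadratic form whose eigenvalues on $W^*$ are all $\pm1$.

*Proof.* Differentiating a non-quadratic element gives one with nonzero cubic part, and that part lies in $\mathfrak k^{(1)}$. By Lemma 8, $\mathfrak k=\mathfrak{sp}(W)$.

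The lowest-order terms of elements of $\mathfrak h$ span a graded subalgebra containing $\mathcal P_{\le2}$. Each space $\mathcal P_d$ of forms is an irreducible $\mathfrak{sp}(W)$-module, and $\{\mathcal P_3,\mathcal P_d\}\ne0$ for $d\ge1$. So this subalgebra is $\mathcal P_{\le2}$ or $\mathcal P$. In the second case, elements $f,g$ with lowest terms $u_1^N,v_1^N$ would have $P^N(f,g)(0)\ne0$. So it is $\mathcal P_{\le2}$.

The elements without constant or linear terms thus form a subalgebra $\mathfrak s\cong\mathfrak{sp}(W)$. By complete reducibility, the $\mathfrak s$-module of elements vanishing at $0$ is $\mathfrak s\oplus Z$, for a unique submodule $Z\cong W^*$. For linear coordinates $z_a$, let $\zeta_a\in Z$ have linear part $z_a$.

The highest weights of $Z$ and $\mathfrak s$ are not weights of $\Lambda^2Z$. Hence $\{Z,Z\}\subset\mathbb C$, and the $\zeta_a$ are formal coordinates with $\{\zeta_a,\zeta_b\}=\{z_a,z_b\}$. Since $\{\mathfrak s,Z\}\subset Z$, the elements of $\mathfrak s$ are the quadratic forms in $\zeta$. So $\mathfrak h$ consists of the polynomials of degree $\le2$ in $\zeta$.

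In particular $z_a=\zeta_a+e_a(\zeta)$ with $e_a$ quadratic. The linear part, in $\zeta$, of $\{z_a,z_b\}=\{\zeta_a,\zeta_b\}$ gives $e_a=\{\zeta_a,C(\zeta)\}$ for a unique cubic $C$. The quadratic part says that the partial derivatives $C_a$ Poisson-commute.

Such a cubic is isotropic, as observed by Baues and Cortés [BC]. Indeed, $t_{abcd}=\{C_{ab},C_{cd}\}$ is symmetric in $a,b$. Applying $\partial_b\partial_d$ to $\{C_a,C_c\}=0$ shows that it is skew in $b,d$. A tensor with both properties vanishes. So the linear forms $C_{ab}$ commute, and $C$ is a polynomial in them.

These forms commute with $C$, so they take the same values on $z$ as on $\zeta$. Therefore
$$\zeta_a=z_a+\{C,z_a\}=e^{\operatorname{ad}C}z_a .$$

Finally, a quadratic form in $\mathfrak h$ lies in $\mathfrak s$, and its adjoint action preserves degrees. That action therefore commutes with the nonzero map $z_a\mapsto\{C,z_a\}$. If its eigenvalues on linear forms were $\pm1$, those on quadratic forms would be even, a contradiction. ∎

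### 4.2 Proof of Proposition 7

*Reduction.* Choose a maximal $\mathfrak k$-invariant isotropic subspace $I\subset W$ over the ground field. By maximality, every submodule $Y$ of $I^\perp/I$ satisfies $Y\cap Y^\perp=0$. So $I^\perp/I$ is completely reducible, and so is its complexification.

The complexification is an orthogonal sum of nondegenerate submodules $W_j$, each either irreducible or a sum of two isotropic irreducibles. To see this, split off a nondegenerate irreducible submodule if there is one. Otherwise split off two irreducible submodules that pair nontrivially. Then repeat in the orthogonal complement.

Choose Darboux coordinates $(b,\beta,w)$ in which $I$ is spanned by the $\partial/\partial\beta_i$. Identify $I^\perp/I$ with the $w$-space, and write $w_j$ for coordinates on $W_j$. Applying (9) to $I$ and to each $I+W_j$ gives, for $f\in\mathfrak g_{\mathbb C}$,
$$f=a(b)\cdot\beta+f_0(b)+\sum_jf_j(b,w_j),\qquad f_j(b,0)=0.\tag{10}$$

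Let $\mathfrak h_j$ be the space of restrictions $f|_{W_j}$. It has three properties.

1. It contains every Taylor coefficient of $f_j$ with respect to $b$, since $\mathfrak g$ is stable under derivatives.
2. It is an admissible algebra, with quadratic parts $\mathfrak k_{\mathbb C}|_{W_j}$. Indeed, subtract from $f$ and $g$ their linear terms not involving $w_j$. Then (10) gives $\{f,g\}|_{W_j}=\{f|_{W_j},g|_{W_j}\}$.
3. $P^{N+1}$ vanishes on it. The $w_j$-derivatives of $f$ and $g$ lie in $\mathfrak g_{\mathbb C}$ and depend only on $(b,w_j)$. On them $P^N$ involves only $w_j$-derivatives. Set $b=0$ and contract once more.

If $W_j=U\oplus U'$ with $U,U'$ isotropic submodules, apply (9) to $I+U$ and $I+U'$. All second derivatives along $U$, and all along $U'$, vanish. So $\mathfrak h_j$ is quadratic.

Put $C_j=0$ when $\mathfrak h_j$ is quadratic. Otherwise $W_j$ is irreducible, and we take $C_j$ from Lemma 9. The sum $C=\sum_jC_j$ is isotropic. By (10) and property 1,
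$$\mathfrak g_{\mathbb C}\subset e^{\operatorname{ad}C}\mathfrak m_{k,0}=\mathfrak m_{k,C},\qquad k=\dim I.$$

*Reality.* Over $\mathbb R$ we must show that $C$ is real. Suppose $C_j\ne0$. Then $W_j$ is not isomorphic to a submodule of any other $W_i$. Otherwise the action of the Hessian of $f$ on $W_j$ would be a fixed conjugate of its action on that submodule. It would then be independent of $w_j$, making $\mathfrak h_j$ quadratic.

So $W_j$ is an irreducible, nondegenerate isotypic component. The same holds for $\overline{W_j}$, which must therefore be one of the $W_i$. Then $\mathfrak h_i=\overline{\mathfrak h_j}$, and $C_i=\overline{C_j}$ because the cubics are canonical. Thus $C$ is real. Its second derivatives span a real isotropic space, so $C=C(u)$ in real Darboux coordinates.

*Dilations.* If $E\in\mathfrak g$, then $I=(I\cap V)\oplus(I\cap V^*)$. Since $I$ is isotropic, there are coordinates $(x',u,x'')$ on $V$, with momenta $(p',v,p'')$, such that $I$ is spanned by the $\partial/\partial p'$ and $\partial/\partial x''$. Take
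$$b=(x',p''),\qquad\beta=(p',-x''),\qquad w=(u,v).$$
The quadratic form $E|_{W_j}\in\mathfrak h_j$ has eigenvalues $\pm1$, so Lemma 9 gives $C=0$. Finally, $\mathfrak m_{k,0}$ is the space of weight-quadratic polynomials when $x',u,x''$ have weights $0,1,2$. ∎

## 5. Proofs of Theorem 2 and the algebraic part of Theorem 3

**Theorem 2.** Assume (c). Picard iteration in (2) preserves weight $\le2$, so Theorem 1(a) gives (a). Also $P^3(f,g)$ has weight $\le2+2-6<0$. So Weyl quantization is strict, which gives (b).

Theorem 4 and Proposition 7 show that (b) implies (c).

Assume (a). Take $S=xq+\varepsilon f$ and $T=yr+\varepsilon'g$, with $f,g\in\mathfrak g$ and $\varepsilon^2=\varepsilon'^2=0$. The composition integral is the usual product of $xp$-symbols. Hence the coefficient of $\varepsilon\varepsilon'$ in $T\circ_hS$ is
$$\sum_{k\ge1}\frac{h^{k-1}}{k!}\,\mathrm m\,\pi^k(f\otimes g),\qquad\pi=\sum_a\partial_{p_a}\otimes\partial_{x^a}.$$
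Formula (1) has no $h^2$ term, so $\pi^3\in K$. Exchanging the tensor factors gives $\pi'^3\in K$, where $\omega=\pi-\pi'$. Thus $\omega^5\in K$, and Proposition 7 gives (c). ∎

**Theorem 3: equivalence of (a), (b), (c).** Clearly (b) implies (a). Theorem 4 and Proposition 7 show that (a) implies (c).

The space $\mathfrak m_{k,0}$ is a Lie algebra, because the bracket lowers weight by $2$. So is its image $\mathfrak m_{k,C}$ under $e^{\operatorname{ad}C}$. This image is admissible, since $v=(v-\nabla C)+\nabla C$.

Now give $b,u,v,\beta$ the weights $0,\frac23,\frac43,2$. Elements of $\mathfrak m_{k,C}$ have weight $\le\frac83$. For $j\ge3$, $P^j(f,g)$ has weight $\le\frac{16}3-2j<0$ and so vanishes. Thus (c) implies (b).

**Maximality.** Let $\mathfrak m\subset\mathfrak m'$ be two algebras of the list, with isotropic subspaces $I$ and $I'$. The lowest-order terms of $\mathfrak m_{k,C}$ span $\mathfrak m_{k,0}$, which depends only on $I$. Its quadratic part is the stabilizer of $I$, whose only invariant isotropic subspaces are $0$ and $I$.

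So $I'$ is $0$ or $I$. If $I'=0$, then $\mathfrak m$ has no cubic lowest-order terms, which forces $I=0$. In both cases $I=I'$.

The two algebras therefore have the same lowest-order terms. So $\mathfrak m$ is dense in $\mathfrak m'$ for the adic topology at the origin. It is also closed in $\mathcal P$, being the image of a graded subspace under the homeomorphism $e^{\operatorname{ad}C}$. Hence $\mathfrak m=\mathfrak m'$.

**Conjugacy.** Each $\mathfrak m_{k,C}$ is conjugate to $\mathfrak m_{k,0}$. All these algebras are translation invariant, so a conjugating transformation may be assumed to fix $0$. Its linear part conjugates the stabilizers of the isotropic subspaces. Thus $k\in\{0,\dots,n\}$ is a complete invariant.

**Strict representations.** Since $\omega^3\in K$, the strict form of (8) says that $Q=e^\lambda$ with
$$\lambda\{f,g\}=\{\lambda f,g\}+\{f,\lambda g\}.\tag{11}$$
Let $\mathfrak s$ be the subalgebra of elements without constant or linear terms. By (11), the functional $\chi(f)=(\lambda f)(0)$ vanishes on $\{\mathfrak s,\mathfrak s\}$. The map $e^{\operatorname{ad}C}$ identifies $\mathfrak s$ with the corresponding algebra for $C=0$, without changing quadratic parts.

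For $C=0$, the algebra $\mathfrak s$ is spanned by monomials. Each monomial other than the $b_i\beta_i$ and $u_jv_j$ has a nonzero eigenvalue under one of them, so it is a bracket. The elements $u_jv_j$ and $b_i\beta_i-b_j\beta_j$ are also brackets.

Hence $\chi(f)=c\,(\operatorname{div}a)(0)$ for some constant $c$. This also holds for affine $f$, where both sides vanish. Applying it to all derivatives of $f$ gives $\lambda f=c\operatorname{div}a$. Then $\lambda^2f=0$, and we obtain (3).

Conversely, this $\lambda$ satisfies (11), because
$$\operatorname{div}[a,a']=a(\operatorname{div}a')-a'(\operatorname{div}a).$$
The same proof applies for numerical $h$. ∎

## 6. Quantizations on Hilbert space

Gotay [G, Definition 1] defines a quantization of a real admissible $\mathfrak g$ as a linear map $Q$ into symmetric operators preserving a dense domain $\mathcal D$, such that:

1. $Q\{f,g\}=h^{-1}[Qf,Qg]$ and $Q1=1$;
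2. $Qf$ is essentially self-adjoint whenever the Hamiltonian flow of $f$ is complete;
3. the Heisenberg algebra acts irreducibly, and $\mathcal D$ contains a dense set of vectors analytic for each $Qx_j$ and $Qp_j$.

As shown in [G, §2], after a unitary equivalence $\mathcal D\subset\mathcal S(\mathbb R^n)$ and the affine functions act in the Schrödinger representation. We need the following form of Schur's lemma, which also underlies [G, Proposition 3].

**Lemma 10.** A symmetric operator $A:\mathcal D\to\mathcal D$ commuting with all $\hat x_j,\hat p_j$ is a scalar.

*Proof.* Take $\psi\ne0$ analytic for each $X\in\{\hat x_j,\hat p_j\}$. The inequality
$$\|X^kA\psi\|^2\le\|X^{2k}\psi\|\,\|A^2\psi\|$$
shows that $A\psi$ is analytic too. So $\psi$, $A\psi$ and their Fourier transforms decay exponentially in the $L^2$ sense. In particular, $\psi$ and $A\psi$ are real-analytic functions.

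For $\phi\in\mathcal D$, the function $\bar\phi\,A\psi-\overline{A\phi}\,\psi$ is exponentially integrable and all its moments vanish. It is therefore zero.

On a ball where $\psi\ne0$, it follows that $A$ is multiplication by a smooth function. That function is a constant $c$, because $A$ commutes with derivatives. Analyticity gives $A\psi=c\psi$ everywhere, and $c$ is real by symmetry. Since $\psi\neq0$ almost everywhere, $A\phi=c\phi$ for all $\phi$. ∎

**(d) implies (c).** We show by induction on degree that each $Qf$ is a Weyl operator with a real polynomial symbol $\tilde f$. Such a symbol is unique, because the Weyl algebra is simple.

For the inductive step, commutation with linear Hamiltonians gives $\partial_b\widetilde{\partial_af}=\widetilde{\partial_b\partial_af}$. So there is a real polynomial $G$ with $\partial_aG=\widetilde{\partial_af}$ for all $a$. By Lemma 10, $Qf$ differs from the Weyl operator of $G$ by a real scalar.

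Remark 6 and Proposition 7 now give (c). For $\mathfrak g=\mathfrak m_{k,C}$, §5 gives (3) with $c$ real.

**(c) implies (d).** The Weyl operators with symbols (3), acting on $\mathcal S(\mathbb R^n)$, satisfy conditions 1 and 3. For condition 2, conjugation by the unitary operator $e^{C(u)/h}$ reduces us to $C=0$. The term $c\operatorname{div}a$ can be absorbed into $s$. Then
$$Qf=h\big(a\cdot\partial_b+\tfrac12\operatorname{div}a\big)+\hat s(b).$$

If the flow of $f$ is complete, so is that of $a$. Solving the Schrödinger equation along the trajectories of $a$ gives a unitary group. It acts by the flow of $a$ on half-densities in $b$, and by a smooth family of extended metaplectic operators in $u$.

This group preserves the dense subspace $C_c^\infty(\mathbb R^k,\mathcal S(\mathbb R^{n-k}))$. It is differentiable there, with generator $Qf/h$. By the invariant domain theorem [RS, Theorem VIII.10], $Qf$ is essentially self-adjoint on that subspace, and hence on $\mathcal S(\mathbb R^n)$. This completes the proof of Theorem 3. ∎
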